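\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ini}{\operatorname{in}}

\begin{document}

\title[Rossi's bound in prime characteristic]{Hilbert coefficients and Rossi's bound on reduction numbers in prime characteristic}
\author{Claude}
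\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\fm)$ be a $d$-dimensional Cohen-Macaulay local ring of prime characteristic $p$ with infinite residue field. For an $\fm$-primary ideal $I$ put $s=e_1(I)-e_0(I)+\ell(R/I)$. Rossi's conjecture predicts that the reduction number $r(I)$ is at most $s+1$. Kumashiro recently proved it in equal characteristic zero, and in characteristic $p$ for ideals with $s<p$. We prove that $r(I)\le s+1$ for every $\fm$-primary ideal as soon as $p\ge d^2$, and for every $p$ if $I$ has at most $d+2$ generators. With no condition on $p$, $d$ or $I$, we show that $r(I)\le 4s^{3/2}+s+1$. The main new tool is a theorem which lifts relations of the Sally module from a general point. As an application, the first tight Hilbert coefficient bounds the reduction number of the tight closure of $I$.
\end{abstract}

\maketitle

\section{Introduction}

The first Hilbert coefficient detects when the powers of an ideal, or their closures, are as simple as possible. Let $(R,\fm)$ be a Cohen-Macaulay local ring of dimension $d\geq 1$ with infinite residue field and let $I$ be an $\fm$-primary ideal. For large $n$ write
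$$\ell(R/I^{n})=\sum_{i=0}^d(-1)^ie_i(I)\binom{n+d-1-i}{d-i},\qquad\text{and put}\qquad s(I)=e_1(I)-e_0(I)+\ell(R/I).$$
For a minimal reduction $Q$ of $I$, let $r_Q(I)$ be the least $n$ with $I^{n+1}=QI^n$. The \textit{reduction number} $r(I)$ is the least of the integers $r_Q(I)$. Huneke \cite{Hu} and Ooishi \cite{Oo} showed that $s(I)=0$ exactly when $r(I)\le 1$. In prime characteristic one may replace $I^n$ by its tight closure, and this leads to the tight Hilbert coefficients $e_i^*(I)$. When $R$ is analytically unramified, Goel, Mukundan and Verma \cite{GMV} proved that the vanishing of $e_1^*(Q)$ for a parameter ideal $Q$ characterizes F-rationality. Dubey, Quy and Verma \cite{DQV} studied this criterion for rings which are not Cohen-Macaulay.

These results concern the least possible value of the first coefficient. The basic theorem about its other values is the following \cite[Corollary 1.5]{Ro}.

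\begin{theorem}[\bf Rossi, 2000]\label{thm:rossi}
If $d\le 2$, then $r_Q(I)\le s(I)+1$ for every minimal reduction $Q$ of $I$.
\end{theorem}

The same statement in arbitrary dimension is known as Rossi's conjecture. For a long time it was available only for very small $s(I)$ or under extra hypotheses, for instance on the depth of the associated graded ring; see \cite{GNO}, \cite{MS} and the list in \cite[Section 1]{Ku}. The decisive progress is recent \cite[Theorem 3.4]{Ku}.

\begin{theorem}[\bf Kumashiro, 2026]\label{thm:kum}
Suppose that $R$ contains a field of characteristic zero or of characteristic $p>s(I)$. Then $r_Q(I)\le s(I)+1$ for every minimal reduction $Q$ of $I$.
\end{theorem}

With $s=s(I)$, Kumashiro shows that $y^sI^2\subseteq QI^{s+1}$ for all $y\in I$. He then passes from powers to products, which requires division by $s!$. Thus in a given ring of characteristic $p$, the setting of tight closure, his theorem reaches only the ideals with $s(I)<p$.

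\begin{question}\label{q:main}
Let $R$ have prime characteristic $p$. Does $r(I)\le s(I)+1$ hold for all $\fm$-primary ideals $I$ of $R$?
\end{question}

We show that in each dimension the answer is yes for all but finitely many primes.

Section \ref{sec:prel} collects what we need about Sally modules and generic initial ideals. In Section \ref{sec:lift} we prove a lifting theorem, valid in every characteristic, for graded modules with an endomorphism of degree one. The Cayley-Hamilton theorem supplies one equation for such an endomorphism. We perturb the endomorphism as in the pole assignment problem of control theory, and find that the resulting equations account for all relations at a general point. In Section \ref{sec:main} we combine this with a count of monomials to obtain our main result. Here $\mu(I)$ is the minimal number of generators of $I$.

\begin{theorem}\label{thm:main}
Let $(R,\fm)$ be a $d$-dimensional Cohen-Macaulay local ring of prime characteristic $p$ with infinite residue field, and let $I$ be an $\fm$-primary ideal. Then
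$$r(I)\le e_1(I)-e_0(I)+\ell(R/I)+1$$
in each of the following cases.\\
{\rm (1)} $p\ge d^2$.\\
{\rm (2)} $p\ge d+2$ and $s(I)\ge 2d^5$.\\
{\rm (3)} $\mu(I)\le d+2$.\\
{\rm (4)} $s(I)\le 2p-4$.
\end{theorem}

The conjecture asserts in particular that $s(I)$ alone bounds $r(I)$. We know of no earlier result of this kind in small characteristic. Section \ref{sec:all} provides one.

\begin{theorem}\label{thm:all}
Let $(R,\fm)$ be a Cohen-Macaulay local ring of prime characteristic with infinite residue field. Let $I$ be an $\fm$-primary ideal and $s=s(I)$. Then
$$r(I)\le 4s^{3/2}+s+1.$$
\end{theorem}

In Section \ref{sec:tight} we return to tight closure. We prove the next corollary and give examples showing that the bounds in Theorem \ref{thm:main} and in the lifting theorem are attained.

\begin{corollary}\label{cor:tight}
Let $R$ be as in Theorem \ref{thm:main}. Assume that $R$ is analytically unramified and $p\ge d^2$. Then for every $\fm$-primary ideal $I$,
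$$r(I^*)\le e_1^*(I)-e_0(I)+\ell(R/I^*)+1.$$
In particular $r(Q^*)+\ell(Q^*/Q)\le e_1^*(Q)+1$ whenever $Q$ is generated by a system of parameters.
\end{corollary}

We do not settle Rossi's conjecture completely. Our bounds are proved for $r(I)$, by using a general minimal reduction, and not for every minimal reduction. Our methods do not answer Question \ref{q:main} for $p<d^2$ outside cases (2)--(4), and they do not apply in mixed characteristic.

\subsection{Notation and Conventions}
From now on $(R,\fm,k)$ is a Cohen-Macaulay local ring of dimension $d\ge1$ and prime characteristic $p$, the field $k$ is infinite, $I$ is $\fm$-primary and $s=s(I)$. The fiber ring of $I$ is $F=\bigoplus_{n\ge0}I^n/\fm I^n$. Completion changes neither $F$ nor $s$, and $F$ determines $r(I)$. Hence in Sections \ref{sec:prel}--\ref{sec:all} we assume that $R$ is complete and we fix a coefficient field $k\subseteq R$. We write $B=k[X_1,\ldots,X_d]$, with the standard grading.

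\section{Preliminaries}\label{sec:prel}

\subsection{The Sally module}
Let $Q=(x_1,\ldots,x_d)$ be a reduction of $I$. The \textit{Sally module}, introduced by Vasconcelos \cite{Va}, is
$$S=\bigoplus_{n\ge1}S_n,\qquad S_n=I^{n+1}/Q^nI.$$
It is a graded $B$-module on which $X_i$ acts as multiplication by $x_i$. The class in $S_n$ of $f\in I^{n+1}$ is written $[f]$; the value of $n$ will be clear from the context. The embedding and the operator in the next lemma are due to Kumashiro \cite[Proposition 2.8 and Lemma 3.1]{Ku}. We include a short proof.

\begin{lemma}\label{lem:sally}
{\rm (a)} The $B$-module $S$ is finitely generated of rank $s$, and there is a degree preserving embedding $S\subseteq B^s$. In particular $\dim_kS_n\le s\binom{n+d-1}{d-1}$.\\
{\rm (b)} For each $y\in I$ there is a $B$-linear map $D:S\to S$ of degree one with the following property. If $n\ge1$ and $f\in I^{n+1}$, then $D[f]=[y(f+v)]$ for some $v\in Q^nI$.
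\end{lemma}

\begin{proof}
Put $e=e_0(I)$ and $a=\ell(R/I)$, and let $\fn$ be the maximal ideal of $k[[x_1,\ldots,x_d]]$. Over this ring $R$ has a free basis $b_1,\ldots,b_e$, where $b_1,\ldots,b_a$ lift a $k$-basis of $R/I$ and $b_{a+1},\ldots,b_e\in I$ lift a $k$-basis of $I/Q$. Then
$$Q^nI=\bigoplus_{i\le a}\fn^{n+1}b_i\ \oplus\ \bigoplus_{i>a}\fn^nb_i .$$
Let $L_n$ be the space of sums $\sum g_ib_i$ in which $g_i$ is a polynomial in $x_1,\ldots,x_d$ of degree at most $n$ for $i\le a$, and at most $n-1$ for $i>a$. We have $R=L_n\oplus Q^nI$ and $x_jL_n\subseteq L_{n+1}$. Splitting polynomials into homogeneous parts shows that $L=\bigoplus_{n\ge0}L_n$ is a direct sum of modules $B(-h)$ with $h\ge0$. The isomorphisms $S_n\cong I^{n+1}\cap L_n$ make $S$ a graded submodule of $L$.

(a) The module $S$ is finitely generated because $I^{n+1}=QI^n$ for large $n$. Moreover
$$\dim_kS_n=e\binom{n+d}{d}-(e-a)\binom{n+d-1}{d-1}-\ell(R/I^{n+1}),$$
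so $S$ has rank $e_1(I)-e+a=s$. Each $B(-h)$ embeds in $B$ through $X_1^h$. Thus $S$ embeds in a finite direct sum of copies of $B$, and the projection to $s$ suitable coordinates is injective on $S$.

(b) For $f\in I^{n+1}\cap L_n$, let $Df$ be the component of $yf$ in $L_{n+1}$. This map commutes with each $x_j$, since multiplication by $x_j$ respects the decompositions $R=L_n\oplus Q^nI$. For arbitrary $f\in I^{n+1}$, choose $v\in Q^nI$ with $f+v\in L_n$.
\end{proof}

We always regard $S$ as a submodule of $B^s$. An element $v\in S$ then has a value $v(\xi)\in k^s$ at each point $\xi\in k^d$.

\subsection{Generic initial ideals}
Generic initial ideals were applied to reduction numbers by Trung \cite{Tr} and by Hoa and Trung \cite{HT}, among others. We need two monomial orders at once. Put $c=\mu(I)-d$ and $C=k[Y_c,\ldots,Y_1,X_1,\ldots,X_d]$, with
$$Y_c>\cdots>Y_1>X_1>\cdots>X_d.$$
Let $>_1$ be the graded reverse lexicographic order. Let $>_2$ be the order which compares total degrees first, then degrees in the $Y$ variables, and breaks ties by $>_1$.

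Let $V\subseteq I$ be the $k$-span of a minimal generating set of $I$. An ordered basis $(y_c,\ldots,y_1,x_1,\ldots,x_d)$ of $V$ defines a surjection $C\to F$, whose kernel we call $\fa$. By the theorems of Galligo and Bayer-Stillman \cite[Theorems 15.18 and 15.20]{Ei}, on a nonempty Zariski open set of bases each of the two initial ideals of $\fa$ is constant and Borel-fixed. The latter implies that it is stable under the substitution $Z'\mapsto Z'+Z$ for any two variables $Z>Z'$. After shrinking the open set, $Q=(x_1,\ldots,x_d)$ is a reduction of $I$. We call the bases in this open set \textit{general}, and we fix one.

\begin{definition}
A monomial of $C$ is \textit{$i$-standard} if it does not belong to $\ini_{>_i}(\fa)$.
\end{definition}

\begin{remark}\label{rem:change}
We may replace $x_1,\ldots,x_d$ by any basis of their $k$-span taken from a suitable nonempty open set, and the basis of $V$ remains general. This alters neither $Q$ nor $S$ nor the standard monomials. It is merely a change of coordinates in $B$.
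\end{remark}

A form $w\in C$ of degree $n+1\ge2$ evaluates to an element of $I^{n+1}$, so it has a class $[w]\in S_n$. The image of $Q^nI$ in $F_{n+1}$ is spanned by monomials of $Y$-degree at most one. Consequently
\begin{equation}\label{eq:rel}
[w]=0\quad\Longrightarrow\quad w+w'\in\fa\ \text{ for some form $w'$ of $Y$-degree at most one.}
\end{equation}

\begin{lemma}\label{lem:std}
{\rm (a)} Divisors of $i$-standard monomials are $i$-standard.\\
{\rm (b)} Let $u$ be $i$-standard and let $Z>Z'$ be variables. Suppose that $Z^b$ divides $u$, that $Z'$ has exponent $a$ in $u$, and that $p\nmid\binom{a+b}{b}$. Then $u(Z'/Z)^b$ is $i$-standard. The last hypothesis is automatic when $a=0$.\\
{\rm (c)} A monomial of $k[Y]$ is $1$-standard if and only if it is $2$-standard, and we then call it \textit{standard}. The largest degree of a standard monomial is $r_Q(I)$.\\
{\rm (d)} The $2$-standard monomials of degree $n+1$ and of $Y$-degree at least two have linearly independent classes in $S_n$.
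\end{lemma}

\begin{proof}
Part (a) is clear. For (b), apply $Z'\mapsto Z'+Z$ to $u(Z'/Z)^b$. The result contains $u$ with coefficient $\binom{a+b}{b}\neq0$, so it does not lie in the initial ideal.

The two orders agree on $k[Y]$. In both, a monomial of $k[Y]$ is larger than any monomial of the same degree involving some $X_j$. Hence, for either order, the monomials of $k[Y]$ outside $\ini(\fa)$ are those outside the initial ideal of $(\fa+(X))/(X)$. They form a basis of $F/(X)F=\bigoplus_n I^n/(QI^{n-1}+\fm I^n)$. Nakayama's lemma gives (c).

By \eqref{eq:rel}, a linear relation in (d) would give an element of $\fa$ whose leading monomial for $>_2$ is one of the given monomials.
\end{proof}

\begin{lemma}\label{lem:shape}
Let $1\le r\le r_Q(I)$. There is a standard monomial $Y_1^{a_1}\cdots Y_N^{a_N}$ of degree $r$ such that $a_1\ge\cdots\ge a_N\ge1$ and $p\mid a_i+1$ for all $i<N$.
\end{lemma}

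\begin{proof}
Take the smallest standard monomial $\prod Y_i^{a_i}$ of degree $r$. Let $i<j$ and $a_j>0$. By Lemma \ref{lem:std}(b) and minimality, $p$ divides $\binom{a_i+b}{b}$ for $1\le b\le a_j$. The case $b=1$ gives $p\mid a_i+1$. Write $a_i+1=qh$, where $q$ is a power of $p$ and $p\nmid h$. By Lucas' theorem $\binom{a_i+q}{q}\equiv h\not\equiv0 \pmod p$. Therefore $a_j<q\le a_i+1$.
\end{proof}

\section{Lifting relations from a general point}\label{sec:lift}

Let $P\subseteq B^s$ be a graded submodule. An element of $P$ which vanishes at a point need not be a combination of elements of $P$ with coefficients vanishing there. The next theorem says that, in the situation of interest to us, this failure is confined to degrees at most the rank of $P$. Steps 1 and 2 of the proof are the normal form and the pole assignment for a controllable linear system, which go back to Brunovsk\'y \cite{Br} and Wonham \cite{Wo}.

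\begin{theorem}\label{thm:lift}
Let $P\subseteq B^s$ be a graded submodule of rank $n$. Let $D:P\to P$ be a $B$-linear map of degree one such that $P=B[D]P_1$. Let $0\neq\xi\in k^d$ be a point at which $B^s/P$ is locally free, and let $\fp\subseteq B$ be generated by the linear forms vanishing at $\xi$. Suppose that $v\in P_j$ and $v(\xi)=0$. Then\\
{\rm (a)} $(Dv)(\xi)=0$, and\\
{\rm (b)} $v\in\fp P$ if $j\ge n+1$.
\end{theorem}

\begin{proof}
We may assume that $n\ge1$ and $\xi=(1,0,\ldots,0)$. A bar will denote specialization at $\xi$. By hypothesis $P$ is locally free at $\xi$, and $\bar P=P\otimes_Bk(\xi)$ is an $n$-dimensional subspace of $k^s$. So $v(\xi)=0$ means $\bar v=0$, and (a) follows.

Choose a basis of $P_1$, say with $m$ elements, and let $\Psi:B^m\to P$ be the corresponding map. We extend all maps $t$-linearly to polynomials in a new variable $t$ of degree one. Consider the composite
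$$\pi:B[t]^m\xrightarrow{\ \Psi\ }P[t]\xrightarrow{\ t\mapsto D\ }P.$$
The second map has kernel $(t-D)P[t]$. Every element of $P_{h+1}$ is the image under $\pi$ of a vector of forms of degree $h$. We will prove the following.

\smallskip
\noindent\textit{Claim. Let $h\ge n$. Every vector of degree at most $h$ in the kernel of $\bar\pi:k[t]^m\to\bar P$ is the specialization of a vector of forms of degree $h$ in $\ker\pi$.}
\smallskip

This implies (b). Indeed, write $v=\pi(g)$, where $g$ is a vector of forms of degree $j-1\ge n$. Then $\bar\pi(\bar g)=0$. By the Claim we may subtract an element of $\ker\pi$ from $g$ and arrange that $\bar g=0$. The entries of $g$ are homogeneous, so they now lie in $(X_2,\ldots,X_d)B[t]$. Hence $v\in\fp P$.

\smallskip
\noindent\textit{Step 1. A basis of $\bar P$.}
Let $\epsilon_1,\ldots,\epsilon_m$ be the standard basis of $k^m$. Order the terms $t^l\epsilon_i$ first by $l$ and then by $i$. Since $\ker\bar\pi$ has codimension $n$, it has a Gr\"obner basis $g_1,\ldots,g_m$ with leading terms $t^{\nu_i}\epsilon_i$, where $\sum\nu_i=n$. By the division algorithm, every element of $\ker\bar\pi$ of degree at most $h$ can be written as
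\begin{equation}\label{eq:div}
q_1g_1+\cdots+q_mg_m,\qquad q_i\in k[t],\quad \deg q_i\le h-\nu_i.
\end{equation}
The coefficients of $t^{\nu_i}$ in the $g_i$ form a basis of $k^m$. After a constant change of basis we may therefore assume that $g_i-t^{\nu_i}\epsilon_i$ has degree less than $\nu_i$.

As $\bar\pi(g_i)=0$, there are vectors $w_{i,l}\in\bar P$ with
\begin{equation}\label{eq:w}
\bar\Psi g_i=(t-\bar D)w_i,\qquad w_i=\sum_{0\le l<\nu_i}w_{i,l}\,t^l.
\end{equation}
Put $w_{i,-1}=0$. Comparing coefficients gives $\bar\Psi\epsilon_i=w_{i,\nu_i-1}$ and $\bar Dw_{i,l}\in w_{i,l-1}+\operatorname{im}\bar\Psi$. Thus the span of the $w_{i,l}$ contains $\operatorname{im}\bar\Psi$ and is stable under $\bar D$, so it equals $\bar P$. There are $n$ vectors $w_{i,l}$ with $0\le l<\nu_i$. Hence they form a basis of $\bar P$.

\smallskip
\noindent\textit{Step 2. Perturbing $\bar D$.}
Let $f_1,\ldots,f_m\in k[t]$ be arbitrary monic polynomials of degrees $\nu_1,\ldots,\nu_m$. By Step 1 there is a linear map $\bar K:\bar P\to k^m$ with
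$$\bar Kw_i=g_i-f_i\epsilon_i\quad\text{for all } i.$$
Put $\bar A=\bar D+\bar\Psi\bar K$. From \eqref{eq:w} we get
\begin{equation}\label{eq:A}
(t-\bar A)w_i=f_i\,\bar\Psi\epsilon_i=f_i\,w_{i,\nu_i-1}.
\end{equation}
This says that $\bar A$ preserves the span of $w_{i,0},\ldots,w_{i,\nu_i-1}$ and acts on it by a companion matrix of $f_i$. So $\bar A$ has characteristic polynomial $f_1\cdots f_m$.

\smallskip
\noindent\textit{Step 3. Perturbing $D$.}
Extend $\bar K$ to a linear map $k^s\to k^m$. This constant matrix defines a $B$-linear map $K:P\to B^m$. Then $A=D+\Psi K$ is an endomorphism of $P$ of degree one which specializes to $\bar A$.

Let $\chi(t)$ be the characteristic polynomial of $A$ over the fraction field of $B$. Its roots are integral over $B$ because $P$ is a finite $B$-module. Since $B$ is normal, $\chi\in B[t]$. Computing with a homogeneous basis shows that $\chi$ is a form of degree $n$. Since $P$ is locally free at $\xi$, we have $\bar\chi=f_1\cdots f_m$. As $\chi(A)=0$, there is an operator $H\in B[t,A]$ of degree $n-1$ such that $(t-A)H=H(t-A)=\chi(t)$ on $P[t]$. Define
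$$\rho_i=\chi\,\epsilon_i+KH\Psi\epsilon_i\in B[t]^m .$$
The entries of $\rho_i$ are forms of degree $n$, and
$$\Psi\rho_i=(t-A+\Psi K)H\Psi\epsilon_i=(t-D)H\Psi\epsilon_i .$$
Hence $\rho_i\in\ker\pi$. Applying $\bar H$ to \eqref{eq:A} gives $\bar H\bar\Psi\epsilon_i=(\bar\chi/f_i)w_i$. Therefore
$$\bar\rho_i=\bar\chi\,\epsilon_i+(\bar\chi/f_i)(g_i-f_i\epsilon_i)=\Big(\prod_{l\ne i}f_l\Big)\,g_i .$$

The monic polynomials of degree $\nu$ span all polynomials of degree at most $\nu$. So, as the $f_l$ vary, the products $\prod_{l\neq i}f_l$ span all polynomials of degree at most $n-\nu_i$. Multiplying the vectors $\rho_i$ by the monomials of degree $h-n$ in $t$ and $X_1$, and taking linear combinations, we lift every vector of the form \eqref{eq:div}. This proves the Claim.
\end{proof}

The theorem rules out standard monomials of degree $s+2$ in two variables, whatever $p$ may be.

\begin{proposition}\label{prop:two}
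If $a\ge b\ge0$ and $a+b=s+2$, then $Y_1^aY_2^b$ is not standard.
\end{proposition}

\begin{proof}
Suppose that it is standard. Let $D$ be the operator of Lemma \ref{lem:sally}(b) for $y=y_1$, and put $P=B[D]S_1\subseteq S$. For $f\in I^{n+1}$ with $n\ge1$, the difference $D[f]-[y_1f]$ is the class of an element of $Q^nI^2$, so it lies in $B_nS_1$. By induction, $[y_1^if]\in P$ for all $f\in I^2$ and $i\ge0$. By Remark \ref{rem:change} we may assume that $B^s/P$ is locally free at $\xi=(1,0,\ldots,0)$.

Let $\mathcal M$ be the set of monomials $Y_1^iY_2^{\varepsilon}$ of degree at least two with $i\le a$ and $\varepsilon\le\min\{1,b\}$. Their classes lie in $P$. If $b=0$ then $|\mathcal M|=a-1=s+1$. If $b\ge1$ then $|\mathcal M|=2a-1\ge s+1$. In both cases there is a nontrivial relation
$$\sum_{w\in\mathcal M}\lambda_w\,[w](\xi)=0\quad\text{in } k^s.$$
Let $w_0=Y_1^iY_2^\varepsilon$ be the largest monomial with $\lambda_{w_0}\neq0$. Put
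$$h=i+\varepsilon\ge2,\qquad j=a-i,\qquad g=\sum_{w\le w_0}\lambda_wX_1^{h-\deg w}\,w.$$
Then $[g]\in P_{h-1}$ vanishes at $\xi$. By Theorem \ref{thm:lift}(a), so does $X_1^{b-\varepsilon}D^j[g]\in P_{s+1}$. The rank of $P$ is at most $s$, so Theorem \ref{thm:lift}(b) gives
\begin{equation}\label{eq:lifted}
X_1^{b-\varepsilon}D^j[g]\in(X_2,\ldots,X_d)S.
\end{equation}
Repeated use of Lemma \ref{lem:sally}(b) shows that
$$D^j[g]=[Y_1^jg]+\sum_{l=1}^j[y_1^lv_l]\qquad\text{with } v_l\in Q^{h-1+j-l}I.$$
The image of $y_1^lv_l$ in $F_{h+j}$ is a combination of monomials of $Y$-degree at most $j+1$. Thus \eqref{eq:lifted} shows that $\fa$ contains a form
$$X_1^{b-\varepsilon}Y_1^jg+g'+g'',$$
where $g'$ has $Y$-degree at most $j+1$ and $g''\in(X_2,\ldots,X_d)C$. The $Y$-degree of $Y_1^jw_0$ is $j+h\ge j+2$. Hence the leading monomial of this form for $>_1$ is $X_1^{b-\varepsilon}Y_1^aY_2^\varepsilon$. But that monomial is $1$-standard by Lemma \ref{lem:std}(b), a contradiction.
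\end{proof}

\section{On the inequality $r(I)\le e_1(I)-e_0(I)+\ell(R/I)+1$}\label{sec:main}

It remains to treat standard monomials in three or more variables. If their exponents are large compared with $d$, they produce more independent elements than the Sally module can hold. Counting standard monomials of a Borel-fixed ideal is also how Hoa and Trung \cite{HT} recover the theorem of Eakin and Sathaye.

\begin{proposition}\label{prop:count}
Let $u=Y_1^{a_1}\cdots Y_N^{a_N}$ be standard, with $N\ge3$ and $a_1\ge\cdots\ge a_N\ge1$. If $a_1\ge d^2-1$ and $a_2\ge d+1$, then $\deg u\le s+1$.
\end{proposition}

\begin{proof}
Write $a=a_1$, $b=a_2$ and $\omega=1+\sum_{i\ge3}\min\{2,a_i\}$. Let $2\le j\le b$. The monomial $u/Y_1^a$ has at least $\omega$ divisors $w$ of degree $j$, namely $Y_2^j$ and the monomials $Y_2^{j-l}Y_i^l$ with $i\ge3$ and $1\le l\le\min\{2,a_i\}$. For each of them $wY_1^{a+2-j}$ divides $u$. By Lemma \ref{lem:std}(a) and (b), $wz$ is $2$-standard for every monomial $z$ of degree $a+2-j$ in $Y_1,X_1,\ldots,X_d$. The monomials $wz$ are distinct, of degree $a+2$ and of $Y$-degree at least two. Lemmas \ref{lem:std}(d) and \ref{lem:sally}(a) now give
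\begin{equation}\label{eq:count}
s\ge\omega\,\sigma(b),\qquad\text{where}\quad \sigma(x)=\sum_{j=2}^x\gamma_j\quad\text{and}\quad\gamma_j=\binom{a+2-j+d}{d}\Big/\binom{a+d}{d-1}.
\end{equation}

We claim that
\begin{equation}\label{eq:sigma}
2\sigma(x)>a+x-1\qquad\text{for all integers $x$ with } d+1\le x\le a+2.
\end{equation}
The $\gamma_j$ decrease, so $\sigma$ is concave and it suffices to check the two endpoints. We have $\gamma_2=(a+1)/d$, and Pascal's rule gives $\gamma_j-\gamma_{j+1}\le1$. As $a+2>d^2$,
$$2\sigma(d+1)\ge2(a+1)-d(d-1)>a+d.$$
As $a+d+1\ge d(d+1)$,
$$\sigma(a+2)=\binom{a+d+1}{d+1}\Big/\binom{a+d}{d-1}=\frac{(a+d+1)(a+1)}{d(d+1)}\ge a+1.$$
This proves \eqref{eq:sigma}.

Put $\sigma=\sigma(b)$. By \eqref{eq:sigma} we have $\sigma>b-1\ge1$. Hence $\min\{2,a_i\}\,\sigma\ge\sigma+a_i-1$ for every $i\ge3$. Substituting in \eqref{eq:count} and using \eqref{eq:sigma} again, we obtain
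$$s\ \ge\ 2\sigma-1+(N-3)(\sigma-1)+\sum_{i\ge3}a_i\ >\ a+b-2+\sum_{i\ge3}a_i\ =\ \deg u-2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:rossi} we may assume that $d\ge3$. Let $Q$ come from a general basis of $V$, and suppose that $r_Q(I)\ge s+2$. Let $u=Y_1^{a_1}\cdots Y_N^{a_N}$ be a standard monomial of degree $s+2$ as in Lemma \ref{lem:shape}. Proposition \ref{prop:two} shows that $N\ge3$. Consequently
$$\mu(I)\ge d+3,\qquad a_1\ge a_2\ge p-1,\qquad s+2\ge2p-1.$$
This is impossible in cases (3) and (4).

In case (1) we have $a_1\ge a_2\ge d^2-1\ge d+1$, which contradicts Proposition \ref{prop:count}.

In case (2) we have $a_2\ge d+1$, so Proposition \ref{prop:count} forces $a_1<d^2$. Thus $s<Nd^2$. The monomials $Y_iY_j$ with $i<j\le N$ are standard, whence
$$\binom N2\le\dim_kS_1\le sd<Nd^3.$$
It follows that $N\le2d^3$ and $s<2d^5$, contrary to the hypothesis.
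\end{proof}

\section{A bound independent of the dimension and the characteristic}\label{sec:all}

Proposition \ref{prop:two} limits the exponents of a standard monomial. We now limit the number of its variables. The relations needed for this come from Cramer's rule, applied to elements of $S_1$ in triangular position.

\begin{lemma}\label{lem:cramer}
Let $q\ge1$ and $M\ge\lceil s/q\rceil+2$ be integers. If $(Y_1\cdots Y_M)^q$ is standard, then $\binom M2\le s\lceil s/q\rceil$.
\end{lemma}

\begin{proof}
Let $W$ be the span of the monomials $Y_iY_l$ with $i<l\le M$. By Lemma \ref{lem:std}(d), the map $w\mapsto[w]$ embeds $W$ in $S_1$. Let $\xi_1,\ldots,\xi_d$ be the basis of $k^d$ dual to $X_1,\ldots,X_d$, so that $[w]=\sum_lX_l\cdot[w](\xi_l)$. Put
$$W_j=\{w\in W: [w](\xi_1)=\cdots=[w](\xi_j)=0\}.$$
Then $W_0=W$ and $W_d=0$, and we set $W_j=0$ for $j>d$. Let $n_j$ be the rank of the $B$-module generated by $[W_j]$. Thus $s\ge n_0\ge n_1\ge\cdots$.

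The space $W_j$ depends only on $\xi_1,\ldots,\xi_j$, and the values of $[W_j]$ at a general point form a space of dimension $n_j$. Using Remark \ref{rem:change}, we may therefore choose $\xi_1,\xi_2,\ldots$ one after another so that
$$\dim_kW_j/W_{j+1}=\dim_k\,[W_j](\xi_{j+1})=n_j\qquad\text{for }0\le j<d.$$
We prove by descending induction on $j$ that $\dim_kW_j\le n_j\lceil n_j/q\rceil$. The case $j=0$ gives the lemma.

If $n_j=0$ then $W_j=0$. So let $n=n_j>0$ and $h=\lceil n/q\rceil$. It is enough to find $i$ with
\begin{equation}\label{eq:drop}
1\le i\le h\qquad\text{and}\qquad n_{j+i}\le\max\{n-iq,0\},
\end{equation}
because then $\dim_kW_j\le in+\dim_kW_{j+i}\le in+n(h-i)=nh$.

Suppose that no $i$ satisfies \eqref{eq:drop}. Then there is a nonzero $w_n\in W_{j+h}$, and in particular $j+h<d$. For $0\le l<n$ put $\lambda(l)=j+\lfloor l/q\rfloor$. Our assumption gives $n_{\lambda(l)}\ge n-l$. Hence we can choose $w_l\in W_{\lambda(l)}$, successively for $l=n-1,\ldots,0$, so that the $n$ vectors $[w_l](\xi_{\lambda(l)+1})$ are linearly independent. Let $\kappa:k^s\to k^n$ be a linear map which sends them to a basis.

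Consider the $n\times(n+1)$ matrix of linear forms with columns $\kappa[w_0],\ldots,\kappa[w_n]$. Let $\delta_l$ be the minor obtained by deleting $\kappa[w_l]$. For $l<n$ the column $\kappa[w_l]$ involves only the $X_i$ with $i>\lambda(l)$, and the last column involves only those with $i>j+h$. It follows that $\delta_n$ has leading monomial
$$z=\prod_{l=0}^{n-1}X_{\lambda(l)+1},$$
and that all monomials of $\delta_0,\ldots,\delta_{n-1}$ are smaller than $z$. The module generated by $[W_j]$ is torsion-free of rank $n$. Since $\delta_n\ne0$, the map $\kappa$ is injective on it. Cramer's rule therefore gives
$$\sum_{l=0}^n(-1)^l\delta_l\,[w_l]=0\quad\text{in } S_{n+1}.$$
By \eqref{eq:rel}, the monomial $z\cdot\ini(w_n)$ is not $2$-standard.

On the other hand, $z$ involves $h$ variables, each with exponent at most $q$. At least $M-2\ge h$ of the variables $Y_1,\ldots,Y_M$ do not occur in $\ini(w_n)$. So $z\cdot\ini(w_n)$ arises from a divisor of $(Y_1\cdots Y_M)^q$ by replacing $h$ of these variables with distinct $X$ variables. It is $2$-standard by Lemma \ref{lem:std}(a) and (b), a contradiction.
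\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $Q$ come from a general basis and put $r=r_Q(I)$. We may assume that $r\ge s+2$. Let $Y_1^{a_1}\cdots Y_N^{a_N}$ be a standard monomial of degree $r$ as in Lemma \ref{lem:shape}, and set $a_i=0$ for $i>N$. If $a_1+a_2\ge s+2$, then one of its divisors contradicts Proposition \ref{prop:two}. Hence $a_1\le s+1$ and $a_2\le s$.

For $1\le q\le a_2$ let $N_q$ be the number of indices $i$ with $a_i\ge q$. Then $(Y_1\cdots Y_{N_q})^q$ is standard and $\lceil s/q\rceil\le2s/q$. By Lemma \ref{lem:cramer}, either $N_q-1\le\lceil s/q\rceil$ or $(N_q-1)^2\le2s\lceil s/q\rceil$. In both cases $N_q-1\le2s/\sqrt q$. Therefore
$$r=a_1+\sum_{q=1}^{a_2}(N_q-1)\le s+1+2s\sum_{q=1}^{s}\frac1{\sqrt q}\le s+1+4s^{3/2}.\qedhere$$
\end{proof}

\section{The first tight Hilbert coefficient and examples}\label{sec:tight}

Recall from \cite{HH} that $z\in I^*$ if some element $c$, lying in no minimal prime of $R$, satisfies $cz^{p^e}\in I^{[p^e]}$ for all large $e$. The ideal $I^*$ lies between $I$ and its integral closure, and $(I^*)^n\subseteq(I^n)^*$. If $R$ is analytically unramified, then $\ell(R/(I^n)^*)$ is a polynomial in $n$ for large $n$. Its coefficients, normalized as in the introduction, are the integers $e_i^*(I)$; see \cite{GMV}.

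\begin{proof}[Proof of Corollary \ref{cor:tight}]
We have $e_0(I^*)=e_0(I)=e_0^*(I)$ and $\ell(R/(I^*)^n)\ge\ell(R/(I^n)^*)$ for all $n$. Hence $e_1(I^*)\le e_1^*(I)$. The first inequality follows by applying Theorem \ref{thm:main}(1) to $I^*$. The second is the case $I=Q$, because $e_0(Q)=\ell(R/Q)$.
\end{proof}

If $Q^*\neq Q$, then $\ell(R/Q^*)<e_0(Q^*)$, so $r(Q^*)\ge1$. Thus the case $e_1^*(Q)=0$ of the corollary is the implication $e_1^*(Q)=0\Rightarrow Q^*=Q$ in the F-rationality criterion of \cite{GMV}.

\begin{example}
Equality occurs in Theorem \ref{thm:main} for all $p$, $d$ and $s$. Let $T$ be the product of $s+2$ copies of $k[[x]]$ and let $R=k+xT$, the complete local ring of a union of $s+2$ coordinate axes. Let $\tau=(\lambda_1,\ldots,\lambda_{s+2})\in T$ have distinct entries in $k$, and put $I=(x,x\tau)R$. Then
$$I^n=x^n(k+k\tau+\cdots+k\tau^n+xT)\qquad\text{and}\qquad\fm I^n=x^{n+1}T.$$
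Hence $e_0(I)=s+2$ and $e_1(I)=\ell(R/I)=s+1$, so that $s(I)=s$. The fiber ring is $k[X,Y]/\big(\prod_i(Y-\lambda_iX)\big)$, and therefore $r(I)=s+1$. Adjoining $d-1$ power series variables to both $R$ and $I$ leaves all these numbers unchanged.
\end{example}

\begin{example}
The degree $n+1$ in Theorem \ref{thm:lift}(b) cannot be lowered. Let $P\subseteq B^n$ be generated by the columns of an $n\times(n+1)$ matrix of distinct variables, and let $D=0$. At a general point $\xi$ some nontrivial constant combination $v$ of the columns vanishes. Choose a linear form $X$ with $X(\xi)\neq0$. If $X^{n-1}v\in P_n$ belonged to $\fp P$, the columns would have a nonzero syzygy with entries of degree $n-1$. This is impossible, since all their syzygies are multiples of the vector of signed maximal minors.
\end{example}

\end{document}
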